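\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem*{Prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Finite de Finetti theorem for projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective variety of degree $\delta$ in $\PP(\C^d)$. We prove
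that the one-body marginal of any state supported on the span of the tensor
powers $x^{\otimes k}$, $x\in X$, lies within trace distance
$3d\sqrt{\delta/k}$ of the convex hull of $X$. No assumption is made on the
singularities. The dependence on $k$ and on $\delta$ is optimal.

This gives a rate of convergence for the extension hierarchy of Derksen,
Johnston and Lovitz, and an effective Hermitian Positivstellensatz on every
variety. For tree tensor networks and for bounded Schmidt rank we obtain
constants polynomial in the dimension.

We then study the exact order of the error. It is $1/k$ for nonlinear smooth
irreducible varieties and for bounded Schmidt rank, while each rational
exponent between $1/2$ and $1$ occurs for some plane curve.
\end{abstract}

\maketitle
\tableofcontents

\section{De Finetti theorems, tensor powers of varieties and extension
hierarchies}

This paper proves an explicit finite quantum de Finetti theorem for an
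arbitrary complex projective variety. The variety enters the estimate only
through its degree.

The estimate comes from a concentration property in the Fock space. A
polynomial orthogonal to the ideal of a variety has most of its Gaussian mass
near that variety, at a distance that does not grow with the degree of the
polynomial.

\subsection{The extension hierarchy of a variety}
Let $X\subset\PP(\C^d)$, $d\ge2$, be a nonempty closed algebraic set, possibly
reducible, and let $Y\subset\C^d$ be the cone over it. Put
\[
 E_k=E_k(X)=\operatorname{span}\{x^{\otimes k}:x\in Y\}\subset\Sym^k\C^d .
\]
A \emph{state} is a positive semidefinite operator of trace one. If $\rho$ is a
state supported on $E_k$ and $1\le l\le k$, then $\rho_l$ denotes its marginal
on $l$ tensor factors. Let $\mathcal C_l$ be the convex hull of the states
$(xx^*)^{\otimes l}$ with $x\in Y$, $|x|=1$. The \emph{de Finetti error} of $X$
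is
\[
 \e_{k,l}(X)=\max_\rho\ \min_{\sigma\in\mathcal C_l}\
 \tfrac12\|\rho_l-\sigma\|_1,\qquad \e_k(X)=\e_{k,1}(X).
\]

For the variety of product vectors, $\mathcal C_1$ is the set of separable
states. Other varieties describe the Schmidt number, entanglement depth and
bond dimension. For each $k$ the marginals $\rho_1$ form a convex set that
contains $\mathcal C_1$ and is described by a semidefinite program. Derksen,
Johnston and Lovitz \cite{DJL} introduced this hierarchy, which extends that of
\cite{DPS}, and proved that $\e_k(X)\to0$ for every $X$. Their general theorem
gives no rate.

\begin{Prob}
Find an explicit upper bound for $\e_{k,l}(X)$ valid for every variety $X$, and
determine how fast the error can decay with $k$.
\end{Prob}

\subsection{Homogeneous varieties}
For the whole projective space the problem is solved by the finite de Finetti
theorem of Christandl, K\"onig, Mitchison and Renner \cite{CKMR}, with error
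$O(ld/k)$. The dependence on the dimension in the classical cases was recently
sharpened by Jeronimo, Wu and Xu \cite{JWX}.

When $E_k$ is an irreducible representation of a compact group acting
transitively on $X$, the vectors $x^{\otimes k}$ resolve the identity and the
argument of \cite{CKMR} extends \cite{KM}. This is how a rate for fermionic
product states is obtained in \cite{DJL}. It does not apply to matrices of rank
at most two, for example.

\subsection{Constraints and the \L ojasiewicz inequality}
There are de Finetti theorems with linear constraints, for convex bodies, and
with fixed point constraints \cite{BBFS,ZKSP,KZ}. They concern other
hierarchies, as does the Schmidt number test of \cite{WDTAN}.

A rate for a general $X$ can be extracted from \cite{CKMR}. That theorem gives
a measure for which the equations of $X$ have mean square $O(1/k)$, and the
\L ojasiewicz inequality then yields $\e_k=O(k^{-1/2L})$. However, the exponent
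$L$ depends on the equations and can be exponentially large in $d$, and the
constant depends on their coefficients. We know of no better bound for general
varieties.

\subsection{The universal bound}
Let $\delta$ be the sum of the degrees of the irreducible components of $X$.
Our first main result, Theorem~\ref{main}, bounds all the errors $\e_{k,l}$. In
particular,
\begin{equation}\label{intro}
 \e_k(X)\le 3d\sqrt{\delta/k}\qquad\text{for every $X$ and every $k$.}
\end{equation}
For fixed $d$ this is the correct worst-case order in $\delta$ and $k$
(Proposition~\ref{points}).

Corollary~\ref{sos} derives a degree bound for Hermitian sums of squares on
$X$. The qualitative theorem goes back to Quillen and Catlin--D'Angelo
\cite{Q,CD}. Effective versions for projective space are in \cite{TY,DZ}.

\subsection{Schmidt rank and tensor networks}
The degree of a determinantal variety can be exponentially large, so we treat
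these varieties separately in \S\ref{sec:det}. For $m\times n$ matrices of rank
at most $r$, with $m\le n$, we prove that $\e_k\le 8r(m^2+n)/k$
(Theorem~\ref{schmidt}). For tensor networks on a tree with $N$ edges,
including matrix product states, we prove that $\e_k\le2\sqrt{Nd/k}$ for all
bond dimensions (Corollary~\ref{tree}).

\subsection{The exact order}
Our second main result, Theorem~\ref{rates}, shows that the order of the error
depends on the singularities:
\begin{itemize}
\item unless $X$ is a union of linear subspaces, $\e_k$ lies between constant
multiples of $k^{-1}$ and $k^{-1/2}$;
\item if in addition $X$ is smooth, the order is $k^{-1}$;
\item every rational exponent in $[\frac12,1]$ is attained by an irreducible
plane curve.
\end{itemize}

\section{De Finetti theorem in the determinantal case}\label{sec:det}

\subsection{Notation and conventions}
Inner products are linear in the first argument. For a Hermitian operator $h$
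we write $h(z)=\ip{hz}{z}$. We call $h$ \emph{admissible} if $\|h\|\le1$ and
$h(x)\ge0$ for all $x\in Y$. By the minimax theorem,
\[
 \min_{\sigma\in\mathcal C_1}\tfrac12\|\rho_1-\sigma\|_1
 =\max_{0\le a\le1}\Bigl(\min_{\sigma\in\mathcal C_1}\tr a\sigma-\tr a\rho_1\Bigr).
\]
The operator $a-\min_\sigma\tr a\sigma$ is admissible. Hence
\begin{equation}\label{dual}
 \e_k(X)\le\sup\{-\tr h\rho_1:\ h\text{ admissible},\ \rho\text{ supported on }E_k\}.
\end{equation}
By convexity, all upper bounds need only be proved for pure states
$\rho=\Psi\Psi^*$ with $\Psi\in E_k$, $|\Psi|=1$.

\subsection{The Husimi measure}
Let $\gamma$ be the Gaussian measure on $\C^d$ with density
$\pi^{-d}e^{-|z|^2}$. The formula
\[
 F(z)=\ip{z^{\otimes k}}{\Psi}/\sqrt{k!}
\]
identifies $\Sym^k\C^d$, antilinearly and isometrically, with the forms of
degree $k$ in $L^2(\gamma)$. The forms vanishing on $Y$ correspond to
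$E_k^\perp$.

Let $\Psi\in E_k$ be a unit vector. Since $Y$ is a cone, the homogeneous
components of a function vanishing on $Y$ also vanish on $Y$. Therefore
\begin{equation}\label{orth}
 F\perp f\quad\text{for every entire $f\in L^2(\gamma)$ vanishing on $Y$.}
\end{equation}
We write $\E$ for expectation with respect to the probability measure
$|F|^2\gamma$, the \emph{Husimi measure} of $\Psi$. Under this measure $|z|$ is
independent of $z/|z|$, and $\E|z|^2=k+d$.

Chiribella's formula \cite{Ch} expresses $\E(zz^*)^{\otimes l}$ as a sum of
positive operators, one of which is $\frac{k!}{(k-l)!}\rho_l$. For $l=1$ it
reads
\begin{equation}\label{first}
 \E\,zz^*=k\rho_1+1 .
\end{equation}

\begin{Lem}\label{round}
Suppose that $\E\dist(z,Y)^2\le K$ for every unit vector $\Psi\in E_k$. Then
\[
 \e_{k,l}(X)\le\sqrt{\frac{lK}{k+d}}+\frac{l(d+l-1)}{k+d}.
\]
\end{Lem}

\begin{proof}
Consider the state $\tau=\E(zz^*/|z|^2)^{\otimes l}$. By Chiribella's formula,
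$\tau\ge q\rho_l$ with
\[
 q=\prod_{j=0}^{l-1}\frac{k-j}{k+d+j}\ge1-\frac{l(d+l-1)}{k+d}.
\]
Thus $\frac12\|\tau-\rho_l\|_1\le1-q$.

Choose measurably a unit vector $x(z)\in Y$ maximizing $|\ip zx|$. Then
$|\ip zx|^2=|z|^2-\dist(z,Y)^2$. The trace distance between the $l$th tensor
powers of the pure states defined by $z$ and $x(z)$ is therefore at most
$\sqrt l\,\dist(z,Y)/|z|$. By independence,
$\E(\dist(z,Y)^2/|z|^2)\le K/(k+d)$. So the state
$\E(xx^*)^{\otimes l}\in\mathcal C_l$ is within $\sqrt{lK/(k+d)}$ of $\tau$.
\end{proof}

\subsection{Matrices of bounded rank}
For the rest of this section let $X_r\subset\PP(\C^m\otimes\C^n)$ be the variety
of matrices of rank at most $r$, where $1\le r<m\le n$. We use standard facts on
representations of unitary groups \cite{FH}. Let $V^m_\lambda$ be the
irreducible representation of $U(m)$ with highest weight $\lambda$. The Cauchy
decomposition gives
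\begin{equation}\label{cauchy}
 E_k(X_r)=\bigoplus_\lambda V_\lambda^m\otimes V_\lambda^n,
\end{equation}
where $\lambda$ runs over the partitions of $k$ with at most $r$ rows.

\begin{Prop}\label{detconc}
For $X=X_r$ one has $\E\dist(z,Y)^2\le(m-r)n$.
\end{Prop}

\begin{proof}
The function $\dist(z,Y)$ is invariant under $U(m)\times U(n)$. By Schur's
lemma it suffices to take for $\Psi$ the highest weight vector of one summand
in \eqref{cauchy}. Then $F$ depends only on the first $r$ rows of $z$, so the
remaining $(m-r)n$ entries are standard Gaussians. Replacing them by zeros
gives a point of $Y$.
\end{proof}

\subsection{Digression: tree tensor networks}
Let $\C^d$ be a tensor product of spaces attached to the vertices of a tree
with $N\ge1$ edges. Each edge $e$ splits the factors into two groups. Let $Y_e$
be the cone of tensors of rank at most $r_e\ge1$ across this splitting, and let
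$Y=\bigcap_eY_e$.

\begin{Cor}\label{tree}
For this variety $\e_k(X)\le2\sqrt{Nd/k}$.
\end{Cor}

\begin{proof}
Successive truncation of singular value decompositions gives
$\dist(z,Y)^2\le\sum_e\dist(z,Y_e)^2$, see \cite{Os,Gr}. Since $Y\subset Y_e$,
Proposition~\ref{detconc} applies to each term. Now use Lemma~\ref{round} with
$K=Nd$.
\end{proof}

\subsection{The rate $1/k$ for the Schmidt number}
To gain a second factor $k^{-1/2}$ we replace the Husimi measure by Keyl's
measurement \cite{Ke}, performed on all tensor factors but one.

\begin{Thm}\label{schmidt}
For $1\le r<m\le n$ and all $k$, one has $\e_k(X_r)\le8r(m^2+n)/k$.
\end{Thm}

\begin{proof}
1. Regard $\Psi$ as a vector of $(\C^m\otimes\C^n)\otimes E_{k-1}$ and decompose
$E_{k-1}$ by \eqref{cauchy}. By the Pieri rule, the component of $\Psi$ indexed
by $\mu$ is
\[
 \Psi_\mu=\sum_{a\le r}\Psi_{\mu,a},\qquad
 \Psi_{\mu,a}\in V^m_{\mu+e_a}\otimes V^n_{\mu+e_a}
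 \subset(\C^m\otimes V^m_\mu)\otimes(\C^n\otimes V^n_\mu).
\]
Here $\mu+e_a$ is $\mu$ with a box added in row $a$, when this is a partition.
Put $w_{\mu,a}=|\Psi_{\mu,a}|^2$ and $t_a=\mu_a+r+1-a$. Note that
$t_a\ge t_r\ge1$.

Let $\lambda=\mu+e_a$, let $\Psi^\lambda$ be the $\lambda$-component of $\Psi$,
and let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. The
branching rule for symmetric groups and the hook content formula give
\[
 w_{\mu,a}=|\Psi^\lambda|^2\frac{f^\mu}{f^\lambda}
 =|\Psi^\lambda|^2\,\frac{t_a}{k}\,\frac{\dim V^r_\mu}{\dim V^r_\lambda}.
\]
For fixed $\lambda$ the spaces $V^r_{\lambda-e_a}$ are distinct summands of
$V^r_\lambda\otimes(\C^r)^*$. Consequently
\begin{equation}\label{weights}
 \sum_{\mu,a}w_{\mu,a}/t_a\le r/k .
\end{equation}

2. Let $v\in V_\mu^m$ and $v'\in V^n_\mu$ be unit highest weight vectors. For
$U\in U(m)$ and $U'\in U(n)$, contract $\Psi_\mu$ with $Uv\otimes U'v'$ and
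multiply by $(\dim V^m_\mu\dim V^n_\mu)^{1/2}$. Call the resulting matrix $Z$.
Let $\int$ denote summation over $\mu$ together with Haar integration over
$U,U'$. Schur orthogonality gives $\rho_1=\int ZZ^*$, where $Z$ is regarded as a
vector of $\C^m\otimes\C^n$.

Let $P_j$ be the projection of $\C^m$ onto the first $j$ columns of $U$. The
operator $\dim V^m_\mu\int_{U(m)}P_j\otimes(Uv)(Uv)^*\,dU$ is invariant, so it
acts on $V^m_{\mu+e_a}$ by a scalar $p_j(a)$. We claim that $p_j(a)=0$ for
$a>j$, and that
\begin{equation}\label{cg}
 p_j(a)=\prod_{b=j+1}^m\frac{l_a-l_b}{l_a-l_b+1}\quad\text{for }a\le j,
 \qquad l_b=\mu_b-b .
\end{equation}

Indeed, $v$ generates under $U(j)$ the representation $V^j_\mu$ whose highest
weight is $(\mu_1,\dots,\mu_j)$. The highest weight vectors of
$\C^j\otimes V^j_\mu$ are also highest for $U(m)$, with weights $\mu+e_a$,
$a\le j$. Averaging over $U(j)$ and taking the trace over $V^m_{\mu+e_a}$, we
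get zero for $a>j$ and
\[
 p_j(a)=\frac{\dim V^m_\mu}{\dim V^m_{\mu+e_a}}\cdot
 \frac{\dim V^j_{\mu+e_a}}{\dim V^j_\mu}
\]
for $a\le j$. Weyl's dimension formula turns this into \eqref{cg}.

Since $\mu_b=0$ for $b>r$, we obtain for all $a\le r$
\begin{equation}\label{prob}
 1-p_r(a)=\frac{m-r}{t_a+m-r}\le\frac m{t_a},\qquad
 p_r(a)-p_{r-1}(a)\le\frac1{t_a-t_r+1}\le\frac{t_r}{t_a}.
\end{equation}
The same holds on the second factor with $n$ in place of $m$.

3. Use the bases $U,U'$ to split $Z=Z_{11}+Z_{12}+Z_{21}+Z_{22}$ into blocks,
with $Z_{11}$ of size $r\times r$. Let $S$ be the part of $Z_{11}$ in row $r$.
By \eqref{weights} and \eqref{prob},
\[
 \int|Z_{12}|^2\le\frac{rn}k,\qquad
 \int(|Z_{21}|^2+|Z_{22}|^2)\le\frac{rm}k,
\]
\[
 \int t_r|Z_{22}|^2\le\frac{rmn}k,\qquad \int\frac{|S|^2}{t_r}\le\frac rk .
\]
The last two bounds imply $\int|S||Z_{22}|\le r\sqrt{mn}/k$.

4. Let $h$ be admissible and put $c=h(Z_{11})^{1/2}$. The form $h$ is positive
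semidefinite on each linear subspace of $Y$, so the Cauchy--Schwarz inequality
holds there. It gives
\[
 |\ip{hZ_{11}}{Z_{12}}|\le c|Z_{12}|,\quad
 |\ip{hZ_{11}}{Z_{21}}|\le c|Z_{21}|,\quad
 h(Z_{11}-S)^{1/2}\le c+|S|.
\]
The matrix $Z_{11}-S$ has rank at most $r-1$. Together with any single row of
$Z_{22}$ it spans a subspace of $Y$. Summing over these rows, we get
\[
 |\ip{hZ_{11}}{Z_{22}}|\le\sqrt m\,(c+|S|)|Z_{22}|+|S||Z_{22}| .
\]
Expand $h(Z)$ and minimize over $c$:
\[
 h(Z)\ge-4\bigl(|Z_{12}|^2+|Z_{21}|^2+m|Z_{22}|^2+\sqrt m\,|S||Z_{22}|\bigr).
\]
By Step 3,
\[
 -\tr h\rho_1\le\frac{4r}k\,(n+m^2+m\sqrt n)\le\frac{8r(m^2+n)}k .
\]
The theorem follows from \eqref{dual}.
\end{proof}

\section{Derivation of the universal bound}

\subsection{A potential supported near the variety}
For a general variety there is no group to prove the analogue of
Proposition~\ref{detconc}. We use a weight that is singular along $Y$ and
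vanishes at a fixed distance from it. It is a truncated form of Skoda's
potential \cite{Sk}. Related weights are used for interpolation in the Fock
space \cite{BO,OSV}.

Let $Y$ be an irreducible affine variety of dimension $m\ge1$ and degree
$\delta$. Normalize the $2m$-dimensional volume on $Y$ so that a flat unit ball
has volume one. By Lelong's theorems \cite[Chapter III]{De}, the current of
integration over $Y$ is closed, and
\begin{equation}\label{lelong}
 \vol(Y\cap B(x,t))\ge t^{2m}\ \ (x\in Y),\qquad
 \vol(Y\cap B(z,t))\le\delta t^{2m}\ \ (z\in\C^d).
\end{equation}

\begin{Lem}\label{potential}
For every $R>0$ there is a function $\psi\le0$ on $\C^d$ such that:
\begin{enumerate}
\item $\psi(z)=0$ if $\dist(z,Y)\ge R$;
\item $\psi(z)\le\log(\dist(z,Y)^2/R^2)+4m+1$ if $\dist(z,Y)<R$;
\item $\psi+(m+1)\delta R^{-2}|z|^2$ is plurisubharmonic.
\end{enumerate}
\end{Lem}

\begin{proof}
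Let $\kappa(s)=0$ for $s\ge R^2$, and let $\kappa'(s)=s^{-m-1}-R^{-2m-2}$ for
$0<s\le R^2$. Thus $\kappa\le0$ and $\kappa''\le0$. Put
\[
 \psi(z)=\int_Y\kappa(|x-z|^2)\,d\vol(x)
 =-\int_0^{R^2}\kappa'(s)\vol(Y\cap B(z,\sqrt s))\,ds .
\]
Property (1) is clear. If $D=\dist(z,Y)<R$, then \eqref{lelong} gives
\[
 -\psi(z)\ge\int_{D^2}^{R^2}\Bigl(1-\frac D{\sqrt s}\Bigr)^{2m}\frac{ds}s-1
 \ge\log\frac{R^2}{D^2}-4m-1 .
\]
This is (2).

To prove (3), take $z\notin Y$ and $\xi\in\C^d$. On $Y\times\{\tau\in\C\}$, for
small $\tau$, put $w=x-z-\tau\xi$, $s=|w|^2$ and $\beta=i\partial\dbar s$.
Integration along $Y$ sends the form $\kappa(s)\beta^m$ to a positive constant
times $\psi(z+\tau\xi)$. It commutes with $i\partial\dbar$, because the current
of $Y$ is closed. We have
\[
 i\partial\dbar(\kappa\beta^m)
 =(\kappa'\beta+\kappa''\,i\partial s\wedge\dbar s)\wedge\beta^m .
\]
As $\kappa'$ is locally Lipschitz, this formula holds in the sense of
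distributions.

At a regular point $x$, let $\xi^\perp$ be the component of $\xi$ normal to
$T_xY$. Let $w'$ be the orthogonal projection of $w$ to $T_xY+\C\xi$. Then
\[
 \beta^{m+1}=(m+1)|\xi^\perp|^2\,\beta^m|_Y\wedge i\,d\tau\wedge d\bar\tau,
 \qquad
 i\partial s\wedge\dbar s\wedge\beta^m=\frac{|w'|^2}{m+1}\,\beta^{m+1}.
\]
Hence the Levi form of $\psi$ in the direction $\xi$ equals
\[
 \int_Y\bigl((m+1)\kappa'+|w'|^2\kappa''\bigr)|\xi^\perp|^2\,d\vol .
\]
Since $|w'|^2\le s$ and $\kappa''\le0$, the bracket is at least
$(m+1)\kappa'+s\kappa''$. This equals $-(m+1)R^{-2m-2}$ for $s<R^2$ and zero
for $s>R^2$. By \eqref{lelong} the Levi form is at least
$-(m+1)\delta R^{-2}|\xi|^2$. This proves (3) off $Y$. By (2) the function
tends to $-\infty$ at $Y$, so (3) holds everywhere.
\end{proof}

\subsection{Lemma on concentration}
We return to the cone $Y$ over an arbitrary $X\ne\PP(\C^d)$. Let its
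irreducible components $Y_j$ have dimensions $m_j$, codimensions $c_j=d-m_j$
and degrees $\delta_j$. Define $R$ by
\begin{equation}\label{R}
 R^2=2\sum_j(m_j+1)c_j\delta_j\le\tfrac12(d+1)^2\delta .
\end{equation}

We use H\"ormander's theorem \cite[Theorem 2.2.1$'$]{Ho} in the following form.
Suppose that $\Phi-\frac12|z|^2$ is plurisubharmonic on $\C^d$, and that
$v=\sum v_jd\bar z_j$ is $\dbar$-closed with $\int\sum|v_j|^2e^{-\Phi}<\infty$.
Then $\dbar u=v$ has a solution with
$\int|u|^2e^{-\Phi}\le2\int\sum|v_j|^2e^{-\Phi}$.

\begin{Lem}\label{conc}
For every $k$ and every unit vector $\Psi\in E_k$,
\[
 \E\dist(z,Y)^2\le(R+\sqrt2)^2\le4d^2\delta .
\]
\end{Lem}

\begin{proof}
Apply Lemma~\ref{potential} to each $Y_j$ with this $R$, and put
$\varphi=\sum_jc_j\psi_j$. Then $\varphi\le0$, and $\varphi=0$ outside the
$R$-neighborhood of $Y$. By \eqref{R}, the function $\varphi+\frac12|z|^2$ is
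plurisubharmonic. Near $Y_j$ the function $e^{-\varphi}$ is bounded below by a
positive multiple of $\dist(z,Y_j)^{-2c_j}$. It is therefore not integrable
near any regular point of $Y_j$.

Let $\chi=\max(\dist(z,Y)-R,0)$ and $v=\dbar(\chi^2F)=2\chi F\,\dbar\chi$. The
function $\chi$ is real and $1$-Lipschitz, so $\sum|v_j|^2\le\chi^2|F|^2$.
Moreover, $\varphi=0$ on the support of $v$. H\"ormander's theorem with
$\Phi=|z|^2+\varphi$ gives a solution of $\dbar u=v$ with
\[
 \int|u|^2\,d\gamma\le\int|u|^2e^{-\varphi}\,d\gamma\le2\,\E\chi^2 .
\]

The function $f=\chi^2F-u$ is entire and belongs to $L^2(\gamma)$. Near $Y$ it
equals $-u$, so $|f|^2e^{-\varphi}$ is locally integrable there. Thus $f$
vanishes on $Y$. By \eqref{orth},
\[
 \E\chi^2=\int u\bar F\,d\gamma\le(2\,\E\chi^2)^{1/2},
\]
so $\E\chi^2\le2$. Finally, $\dist(z,Y)\le R+\chi$, and
$R+\sqrt2\le2d\sqrt\delta$ for $d\ge2$.
\end{proof}

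\subsection{The de Finetti theorem}

\begin{Thm}\label{main}
Let $X\subset\PP(\C^d)$ be a nonempty closed algebraic set whose irreducible
components have total degree $\delta$. Then for $1\le l\le k$,
\[
 \e_{k,l}(X)\le2d\sqrt{\frac{l\delta}k}+\frac{l(d+l-1)}{k+d}.
\]
In particular, \eqref{intro} holds.
\end{Thm}

\begin{proof}
Use Lemma~\ref{round} with $K=4d^2\delta$. This choice is justified by
Lemma~\ref{conc}, and is trivially valid if $X=\PP(\C^d)$.
\end{proof}

\begin{Cor}\label{sos}
Let $h$ be a Hermitian operator on $\Sym^l\C^d$ with spectrum in an interval of
length $\omega$. Let $p(z)=h(z^{\otimes l})$, and let $p_*$ be the minimum of
$p$ on the unit vectors of $Y$. Then the least eigenvalue $\lambda_k$ of the
compression of $h\otimes1$ to $E_k$ satisfies
\[
 0\le p_*-\lambda_k\le
 \omega\Bigl(2d\sqrt{\frac{l\delta}k}+\frac{l(d+l-1)}{k+d}\Bigr).
\]
If the right side is at most $p_*$, then $|z|^{2(k-l)}p(z)$ coincides on $Y$
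with a sum of squared moduli of holomorphic forms of degree $k$.
\end{Cor}

\begin{proof}
The lower bound holds because $x^{\otimes k}\in E_k$ for $x\in Y$. For the upper
bound apply Theorem~\ref{main} to an eigenvector. Under the last hypothesis the
compression is positive semidefinite, and we evaluate its spectral
decomposition on $z^{\otimes k}$.
\end{proof}

\begin{Rem}
In \cite{DJL} one may also use any homogeneous ideal $J$ with zero set $Y$,
replacing $E_k$ by the annihilator of $J_k$. By the Nullstellensatz and
\cite{ELS}, there is an $N$ such that $J$ contains all forms vanishing to order
$N$ along $Y$. Replace $c_j$ by $c_j+N-1$ in \eqref{R} and in $\varphi$. The
function $f$ in Lemma~\ref{conc} then vanishes to order $N$ along $Y$. So
Theorem~\ref{main} holds for this hierarchy too, with $N\delta$ in place of
$\delta$.
\end{Rem}

\section{Local equations and faster convergence}

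\subsection{A criterion}
For $x\in Y$ and admissible $h$, write
\begin{equation}\label{expand}
 h(z)=h(x)+2\re\ell(z)+h(z-x),\qquad \ell(z)=\ip{z-x}{hx}.
\end{equation}
The term $\ell$ is responsible for the rate $k^{-1/2}$. Its contribution is
smaller when $\ell$ is close to an equation of $Y$. In this section constants
may depend on $X$, but not on $k$, $\Psi$ or $h$.

\begin{Def}\label{regular}
Let $0\le\alpha\le1$. We call $X$ \emph{$\alpha$-regular} if there are an
integer $N$ and constants $C_\eta$, $0<\eta\le1$, with the following property.
For every $\eta$, every admissible $h$, every $x\in Y$ and every $t>0$, some
polynomial $g$ of degree at most $N$ vanishing on $Y$ satisfies
\begin{equation}\label{approx}
 \sup_{B(x,t)}|\ell-g|\le\eta\,h(x)+C_\eta\,t^{1+\alpha}(|x|+t)^{1-\alpha}.
\end{equation}
\end{Def}

By homogeneity it suffices to check \eqref{approx} for $|x|$ of order one. We
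may also assume that $t$ is smaller than any given function of $\eta$, since
otherwise $g=0$ works.

\begin{Prop}\label{criterion}
If $X$ is $\alpha$-regular, then $\e_k(X)=O(k^{-(1+\alpha)/2})$.
\end{Prop}

\begin{proof}
1. Let $g$ be a polynomial vanishing on $Y$. By \eqref{orth}, the adjoint of
multiplication by $g$ annihilates $F$; equivalently, $g(\dbar)\bar F=0$.
Multiply this identity by $\chi Fe^{-|z|^2}$, with $\chi\in C_0^\infty$, and
integrate by parts. We get $\E[g(z-\dbar)\chi]=0$, that is,
\begin{equation}\label{parts}
 \E\,\chi g=-\sum_{\beta\ne0}\frac{(-1)^{|\beta|}}{\beta!}\,
 \E\,\dbar^\beta\chi\cdot\partial^\beta g .
\end{equation}

2. Put $t(z)=1+\dist(z,Y)$ and $W=t^{1+\alpha}(|z|+t)^{1-\alpha}$. Since $t$ is
$1$-Lipschitz, there is a smooth partition of unity $\chi_i\ge0$ subordinate to
balls $B_i=B(z_i,t_i/2)$, $t_i=t(z_i)$, such that the balls have bounded overlap
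and the derivatives of $\chi_i$ of order $j$ are $O(t_i^{-j})$.

Let $x_i\in Y$ be nearest to $z_i$. Let $\ell_i,g_i$ be given by
Definition~\ref{regular} on $B(x_i,6t_i)$, and let $e_i$ be the supremum of
$|\ell_i-g_i|$ there. Then $e_i\le\eta h(x_i)+C_\eta W$ on $B_i$. Put
$M=\sum_i\chi_ih(x_i)\ge0$.

If $B_i$ meets $B_j$, then $|x_i-x_j|\le6t_j$. Since $g_j(x_i)=0$, formula
\eqref{expand} gives $h(x_i)\le h(x_j)+2e_j+36t_j^2$. Averaging over $j$ with
the weights $\chi_j(z)$ shows that $h(x_i)\le3M+C_\eta W$ on $B_i$. Therefore
\begin{equation}\label{errors}
 \sum_i\mathbf 1_{B_i}(e_i+t_i^2)\le C\eta M+C_\eta W,
\end{equation}
where $C$ does not depend on $\eta$.

3. By the Cauchy estimates, on $B_i$ we have
\[
 \partial_jg_i=\overline{(hz)_j}+O(t_i+e_i/t_i),\qquad
 \partial^\beta g_i=O(e_i)\quad(|\beta|\ge2).
\]
Sum \eqref{parts} over the pairs $\chi_i,g_i$. The terms containing
$\overline{(hz)_j}$ cancel, because $\sum_i\dbar\chi_i=0$. Thus
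\[
 \Bigl|\E\sum_i\chi_ig_i\Bigr|\le C\,\E\sum_i\mathbf 1_{B_i}(e_i+1).
\]
Together with \eqref{expand} and \eqref{errors}, this gives
\[
 \E h(z)\ge(1-C\eta)\,\E M-C_\eta\,\E W .
\]
Fix $\eta$ with $C\eta\le1$. By Lemma~\ref{conc} and H\"older's inequality,
$\E W=O(k^{(1-\alpha)/2})$. By \eqref{first}, $k\tr h\rho_1=\E h(z)-\tr h$. Now
apply \eqref{dual}.
\end{proof}

\subsection{Smooth varieties}

\begin{Prop}\label{smooth}
Inequality \eqref{approx} holds with $\alpha=1$, uniformly for $x$ in any
compact set of regular points of $Y$. In particular, a smooth $X$ is
$1$-regular.
\end{Prop}

\begin{proof}
For a unit tangent vector $e$ at $x$ there is a curve $x+\tau e+O(\tau^2)$ in
$Y$. Hence $h(x)+2\re\tau\ip e{hx}+C|\tau|^2\ge0$ for small complex $\tau$. It
follows that the tangential component of $hx$ is $O(h(x)^{1/2})$.

Fix generators of the ideal of $Y$. By the Jacobian criterion, the normal part
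of $\ell$ is the linear part at $x$ of a linear combination $g$ of these
generators, with bounded coefficients. On $B(x,t)$ we obtain
$|\ell-g|\le Ct\,h(x)^{1/2}+Ct^2\le\eta h(x)+C_\eta t^2$.
\end{proof}

\subsection{Cusps}
For coprime integers $2\le p<q$, let $X_{p,q}\subset\PP(\C^3)$ be the curve
\[
 G=z_2^pz_0^{q-p}-z_1^q-z_2^q=0 .
\]
Its only singular point is $(1:0:0)$. The germ there is parametrized by
\begin{equation}\label{puiseux}
 (1,u,v)=(1,\tau^p,\tau^q+\cdots).
\end{equation}
This germ has one branch, so the curve is irreducible.

\begin{Prop}\label{cusp}
If $s=q/p<2$, then $X_{p,q}$ is $\alpha$-regular with $1+\alpha=2/s$.
\end{Prop}

\begin{proof}
Fix $\eta$, and let $M\ge2$ be a large number depending on $\eta$. By
Proposition~\ref{smooth} it suffices to treat points $x=(1,u,v)\in Y$ near the
singular point, with $a=|u|$ and $t$ small in terms of $M$. Below, $\lesssim$
involves constants independent of $M$. With $A=\ip{e_1}{hx}$ and
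$B=\ip{e_2}{hx}$ we have
\[
 \ell=(z_0-1)h(x)+AU+BV,\qquad U=z_1-uz_0,\quad V=z_2-vz_0 .
\]
On $B(x,t)$ the first term is at most $t\,h(x)$, which is harmless, and
$|U|,|V|\lesssim t$.

For a point $(1,u',v')$ of the germ put $f=A(u'-u)+B(v'-v)$. By \eqref{expand},
\begin{equation}\label{onesided}
 2\re f\ge-h(x)-|u'-u|^2-|v'-v|^2 .
\end{equation}
Let $b\ge2a$ be small and positive, and regard $f$ as a function of the
parameter in \eqref{puiseux} on the disk $|\tau|^p\le b$. There
$-\re f\lesssim h(x)+b^2$, and $f$ has a zero with $|\tau|^p\le b/2$. By the
inequalities of Harnack and Carath\'eodory, its coefficients of $\tau^p$ and
$\tau^q$ satisfy
\begin{equation}\label{AB}
 |A|b+|B|b^s\lesssim h(x)+b^2 .
\end{equation}

Suppose first that $t\ge a^s$. Take $g=0$ and $b=Mt^{1/s}$. Then \eqref{AB}
gives
\[
 t(|A|+|B|)\lesssim M^{-s}h(x)+M^{2-s}t^{2/s}.
\]

Now suppose that $t<a^s$. Take $g=BG/\partial_2G(x)$. We have
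$|\partial_2G(x)|\asymp a^{s(p-1)}$, and all second derivatives of $G$ on
$B(x,t)$ are $O(a^{s(p-2)})$. So if $\theta=dv/du$ is the slope at $x$, then
\[
 AU+BV-g=(A+B\theta)U+O(|B|t^2a^{-s}).
\]
By \eqref{AB} with $b=Ma$,
\[
 |B|t^2a^{-s}\lesssim(t/a^s)^2\bigl(M^{-s}h(x)+M^{2-s}a^2\bigr)
 \le M^{-s}h(x)+M^{2-s}t^{2/s}.
\]
Since $a$ is small, $Mt\le a/2$. Over the disk $|u'-u|\le Mt$, the sheet through
$x$ is therefore a graph of bounded slope. Apply Carath\'eodory's inequality to
\eqref{onesided} on this disk. It gives
$t|A+B\theta|\lesssim M^{-1}h(x)+Mt^2$.

In both cases \eqref{approx} follows when $M$ is large enough.
\end{proof}

\section{Lower bounds and exact rates}

\subsection{The dependence on the degree}

\begin{Prop}\label{points}
For $2\le\delta\le k/2$ there is a set $X$ of $\delta$ points on a projective
line with $\e_k(X)\ge\frac17\sqrt{\delta/k}$.
\end{Prop}

\begin{proof}
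Let $X$ consist of the points $(1:a\zeta)$ with $\zeta^\delta=1$. Let $D_j$ be
the normalized symmetrization of $e_0^{\otimes(k-j)}\otimes e_1^{\otimes j}$. As
$a\to0$, the space $E_k$ tends to the span of $D_0,\dots,D_{\delta-1}$, while
$\mathcal C_1$ shrinks to $e_0e_0^*$. The marginal of
$\delta^{-1/2}\sum_{j<\delta}D_j$ has off-diagonal entry
\[
 \frac1{k\delta}\sum_{j=1}^{\delta-1}\sqrt{j(k-j+1)}\ge\frac16\sqrt{\frac\delta k}.
\]
This is a lower bound for its trace distance from $e_0e_0^*$. Take $a$ small.
\end{proof}

\subsection{Curvature forces an error $1/k$}

\begin{Prop}\label{curved}
If some irreducible component of $X$ is not linear, then $\e_k(X)\ge c/k$ for
all $k\ge2$, with $c>0$ depending on $X$.
\end{Prop}

\begin{proof}
Choose a regular point $x\in Y$, $|x|=1$, at which the second fundamental form
is nonzero. Then $Y$ contains a curve $x+\tau e+\tau^2b\,\nu+\cdots$, where $b>0$,
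the vectors $x,e,\nu$ are orthonormal, and $\nu\perp T_xY$. On the unit vectors
of $Y$ we have $|\ip z\nu|\le C(1-|\ip zx|^2)$. Hence
\[
 h=1-xx^*+(\nu x^*+x\nu^*)/2C
\]
is nonnegative on $Y$.

Let $D$ and $D'$ be the normalized symmetrizations of
$\nu\otimes x^{\otimes(k-1)}$ and $e^{\otimes2}\otimes x^{\otimes(k-2)}$. The
coefficient of $\tau^2$ in the $k$th tensor power of the curve is
$b\sqrt k\,D+\binom k2^{1/2}D'$, and it lies in $E_k$. Let $\Phi$ be its
normalization. Then $\ip\Phi D\ge c_1/\sqrt k$ with $c_1>0$.

Let $H$ be the sum of the operators $h$ acting on the $k$ factors. We have
$Hx^{\otimes k}=\sqrt k\,D/2C$ and $\ip{H\Phi}\Phi\le2$. For the normalization
$\Psi$ of $x^{\otimes k}-\eta\Phi$, this gives
\[
 (1+\eta^2)\,k\tr h\rho_1\le-\eta c_1/C+2\eta^2 .
\]
The right side is negative for a small fixed $\eta>0$, whereas
$\tr h\sigma\ge0$ on $\mathcal C_1$.
\end{proof}

In particular, the order $1/k$ in Theorem~\ref{schmidt} is exact.

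\subsection{The range of exponents}

\begin{Thm}\label{rates}
Suppose that $X$ is not a union of linear subspaces. As $k\to\infty$:
\begin{enumerate}
\item $c\,k^{-1}\le\e_k(X)\le C\,k^{-1/2}$ for some constants $c,C>0$;
\item $\e_k(X)\asymp k^{-1}$ if $X$ is smooth;
\item $\e_k(X_{p,q})\asymp k^{-\max(p/q,\,1/2)}$.
\end{enumerate}
Thus every rational number in $[\frac12,1]$ is the exact exponent for some
irreducible plane curve.
\end{Thm}

\begin{proof}
Assertions (1) and (2) follow from Theorem~\ref{main} and
Propositions~\ref{criterion}, \ref{smooth} and~\ref{curved}. The upper bound in
(3) follows from Propositions~\ref{criterion} and~\ref{cusp} if $q<2p$, and from
Theorem~\ref{main} otherwise.

For the lower bound put $s=\min(q/p,2)>1$. By \eqref{puiseux}, the unit vectors
of $Y$ satisfy $|z_2|\le C(1-|z_0|^2)^{s/2}$. By Jensen's inequality, every
$\sigma\in\mathcal C_1$ satisfies
\[
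 |\sigma_{20}|\le C(1-\sigma_{00})^{s/2}.
\]

Every form vanishing on $Y$ is a multiple of $G$, so it has zero differential
at $e_0$. Consequently the normalized symmetrization $D$ of
$e_2\otimes e_0^{\otimes(k-1)}$ lies in $E_k$. The marginal of
$(e_0^{\otimes k}+D)/\sqrt2$ has entries $(\rho_1)_{20}=1/(2\sqrt k)$ and
$(\rho_1)_{00}=1-1/(2k)$. Therefore
\[
 \frac1{2\sqrt k}-\e_k\le C\Bigl(\frac1{2k}+\e_k\Bigr)^{s/2}.
\]
Since $1<s\le2$, this forces $\e_k\ge c\,k^{-1/s}$ for large $k$.

The exponent $1$ is attained by a smooth conic, the exponent $\frac12$ by
$X_{2,5}$, and an intermediate rational number $p/q$ by $X_{p,q}$.
\end{proof}

\subsection{Discussion: dimension and singularities}
For fixed $d$, Theorem~\ref{main} and Proposition~\ref{points} determine the
worst-case one-body error up to a constant factor. We do not know the optimal
power of $d$ in \eqref{intro}. For varieties of large degree, such as tensors of
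bounded border rank, a bound polynomial in $d$ would require an analogue of
Proposition~\ref{detconc}.

Nor do we have a formula for the exponent of a given singular variety.
Singularities need not slow the hierarchy down, as Theorem~\ref{schmidt} shows.
It is natural to ask whether the exponent is always $(1+\alpha)/2$ for the best
$\alpha$ in Definition~\ref{regular}, when $X$ is not a union of linear
subspaces.

\end{document}
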